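\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Bushy Subtrees and Path Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Label each edge of the complete ternary tree of depth $n$ with $0$ or $1$. Every path from the root to a leaf then spells a binary string of length $n$, its \emph{path label}. A complete binary subtree, obtained by keeping two of the three children at each node reached, has $2^n$ paths but may have far fewer path labels. Let $f(n)$ be the least number such that every labeling admits a complete binary subtree of depth $n$ with at most $f(n)$ path labels.

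Downey, Greenberg, Jockusch, \& Milans \cite{DGJM} introduced this Ramsey-type function in connection with a question of Simpson. They proved that no single algorithm turns every $3$-valued diagonally non-recursive function into a Martin-L\"of random sequence. The combinatorial fact behind their proof is the following.

\begin{thm*}[\cite{DGJM}]
Every $\{0,1\}$-labeling of the infinite ternary tree admits an infinite complete binary subtree whose path labels form a null subset of $\{0,1\}^{\mathbb N}$.
\end{thm*}

For finite trees, their upper and lower bounds are exponentially far apart.

\begin{thm*}[\cite{DGJM}]
The limit $\lim_n f(n)^{1/n}$ exists and lies between $2^{1/\log_2 3}\approx 1.548$ and $2$. For each $c<\sqrt{\log_2(4/3)}\approx 0.644$ we have $f(n)=O(2^{n-c\sqrt n})$.
\end{thm*}

They left open the value of the limit, and in particular whether it is less than $2$. We know of no later improvement of either bound. We show that the limit is $2$, and we find the order of the second term in the exponent.

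\begin{thm}\label{main binary}
As $n\to\infty$,
\[
\sqrt{2n}-O(\log n)\;\le\; n-\log_2 f(n)\;\le\;\bigl(\sqrt{2\log_2 3}+o(1)\bigr)\sqrt n .
\]
In particular, $f(n)=2^{n-\Theta(\sqrt n)}$ and $\lim_n f(n)^{1/n}=2$.
\end{thm}

The two coefficients of $\sqrt n$ are $1.414\ldots$ and $1.780\ldots$. We do not determine the exact coefficient.

We also solve the problem for all other arities and alphabets. Fix integers $2\le p<q$ and $t\ge2$, and define $F(n)$ in the same way as $f(n)$, using $p$-ary subtrees of the $q$-ary tree and $t$ edge labels. Trivially $F(n)\le\min\{p,t\}^n$. How far $F(n)$ falls below this bound depends on how $t$ compares with $p$.

\begin{thm}\label{main general}
Let $k=\lfloor (q-1)/(p-1)\rfloor$. As $n\to\infty$,
\[
F(n)=\begin{cases}
\Theta(p^n) & \text{if } t>p,\\[2pt]
p^{\,n-\Theta(\sqrt n)} & \text{if } t=p,\\[2pt]
\Theta(t^n/n^{\alpha}),\quad\text{where } \alpha=\dfrac{\ln k}{\ln(\log_t p)}, & \text{if } t<p.
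\end{cases}
\]
\end{thm}

For example, for $4$-ary subtrees of a $7$-ary tree with two labels, $F(n)=\Theta(2^n/n)$.

\subsection{Summary of Sections}

\paragraph{Section \ref{delay section}.}
We cut the levels into blocks and write along each block a hash of the block before it. This gives the lower bounds in Theorem \ref{main general} for $t\ge p$. It also shows that `null' cannot be strengthened to `of Hausdorff dimension less than $1$' in the first theorem quoted above.

Blocks of roughly linearly growing length, each incurring a small loss, appear in Greenberg \& Miller's computation of sequences of effective dimension $1$ from slow-growing diagonally non-recursive functions \cite{GM}. Jananthan \cite[Chapter 4]{J} summed those losses to obtain a randomness deficiency of $\sqrt n\log_2 n$, and our bookkeeping is of the same kind. Their reductions may read far ahead in the input, whereas a labeling must produce its $i$-th symbol from the first $i$ input symbols.

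\paragraph{Section \ref{upper section}.}
A necklace-splitting argument gives the recurrence $F(m+b)\le t^bF(m)/k+p^m$. This yields all of our nontrivial upper bounds on $F$, except when $t=p$ and $k=1$. That case is handled by a potential function.

\paragraph{Section \ref{entropy section}.}
An entropy argument sharpens the lower bound for $t=p$ and gives the coefficient $\sqrt{2\log_2 3}$ in Theorem \ref{main binary}.

\paragraph{Section \ref{small section}.}
For $t<p$ we construct hash functions which lose asymptotically the same factor $k$ per block as the recurrence does. This completes the proof of Theorem \ref{main general}.

\subsection{Basic Conventions and Notation}

We write $[m]=\{0,\dots,m-1\}$. Concatenation of strings is denoted by juxtaposition. The initial segment of $x$ of length $m$ is $x\res m$, and $S\res m=\{x\res m\mid x\in S\}$. Images and preimages are written $h[S]$ and $h^{-1}[A]$. Implied constants may depend on $p$, $q$, and $t$.

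\begin{definition}[labeling, subtree, big]
A \emph{labeling} of depth $n$ is a map $\Phi\colon[q]^{\le n}\to[t]^{\le n}$ which preserves lengths and the initial segment relation.

We identify a subtree with its set of leaves. The only \emph{$a$-subtree} of depth $0$ consists of the empty string. An $a$-subtree of depth $n+1$ is a set $\bigcup_{i\in I}iS_i$, where $I\subseteq[q]$ has size $a$ and each $S_i$ is an $a$-subtree of depth $n$. A \emph{subtree} is a $p$-subtree. A subset of $[q]^n$ is \emph{$a$-big} if it contains an $a$-subtree of depth $n$.
\end{definition}

Infinite labelings and subtrees are defined analogously. Thus $F(n)=\max_\Phi\min_S|\Phi[S]|$, where $\Phi$ and $S$ range over labelings and subtrees of depth $n$. Throughout,
\[
D(n)=\frac{F(n)}{t^n},\qquad k=\Bigl\lfloor\frac{q-1}{p-1}\Bigr\rfloor,\qquad K=\binom qp^{1/(p-1)}.
\]
For $(p,q,t)=(2,3,2)$ we have $F=f$, $k=2$, and $K=3$.

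Part (c) below is the standard partition property of bushy trees; see \cite{KM}.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] There are at most $K^{p^b}$ subtrees of depth $b$.
\item[(b)] $D(0)=1$, and $D$ is nonincreasing.
\item[(c)] If $B_1\cup\dots\cup B_r\subseteq[q]^n$ is $(r(a-1)+1)$-big, then some $B_i$ is $a$-big.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A subtree makes one of $\binom qp$ choices at each of its $(p^b-1)/(p-1)$ internal nodes.

(b) Extending a subtree by one level multiplies its number of labels by at most $t$.

(c) We use induction on $n$, the case $n=0$ being trivial. By the induction hypothesis, the root has $r(a-1)+1$ children above each of which some $B_i$ is $a$-big. The same $i$ serves for at least $a$ of them.
\end{proof}

\section{Delayed Labelings}\label{delay section}

In this section we prove the following two results. The space $[p]^{\mathbb N}$ carries the usual metric, in which cylinders of length $n$ have diameter $p^{-n}$.

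\begin{thm}\label{dimension}
Suppose $t=p$. There are a constant $C$ and a computable labeling $\Phi$ of the infinite $q$-ary tree such that every subtree of depth $n$ has at least $p^{n-C\sqrt n}$ labels. Moreover, the labels of every infinite subtree form a set of Hausdorff dimension $1$.
\end{thm}

\begin{thm}\label{large alphabet}
If $t>p$, then $F(n)=\Theta(p^n)$.
\end{thm}

\subsection{Hashing with a Delay}

\begin{lem}[Delay Lemma]\label{delay}
Let $b_0,\dots,b_J$ be positive integers. Suppose that for each $j<J$ there is a map $h_j\colon[q]^{b_j}\to[t]^{b_{j+1}}$ such that $|h_j[S]|\ge N_j>0$ for all subtrees $S$ of depth $b_j$. Then
\[
F(b_0+\dots+b_J)\ge N_0N_1\cdots N_{J-1}.
\]
\end{lem}
\begin{proof}
Write $m_j=b_0+\dots+b_j$ and $m_{-1}=0$. For $j\le J$ and blocks $x_i\in[q]^{b_i}$, set
\begin{equation}\label{delayed labeling}
\Phi(x_0x_1\cdots x_j)=0^{b_0}\,h_0(x_0)\cdots h_{j-1}(x_{j-1}).
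\end{equation}
The right side has length $m_j$ and does not depend on $x_j$. Hence truncation extends $\Phi$ to a labeling.

Given a subtree $S$ of depth $m_J$, we define sets $Q_j\subseteq S\res m_{j-1}$ for $j\le J$. Let $Q_0$ consist of the empty string. For $x\in Q_j$, the blocks $y$ with $xy\in S\res m_j$ form a subtree of depth $b_j$. Select $\lceil N_j\rceil$ of them with distinct values $h_j(y)$, and put the corresponding strings $xy$ into $Q_{j+1}$.

Two distinct members of $Q_J$ have different hash values at the first block where they differ. Leaves of $S$ extending them therefore have different labels, and $|\Phi[S]|\ge|Q_J|\ge\prod_{j<J}N_j$.
\end{proof}

The hash functions come from a union bound. A uniformly random leaf of a subtree is a Chor--Goldreich source, and the next lemma is a simple relative of the existence of deterministic condensers for such sources \cite{DMOZ,GLZ}.

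\begin{lem}\label{lossless}
Suppose $0<\eps<1$ and $M\ge(4K)^{1/\eps}p^b$. There is $h\colon[q]^b\to[M]$ such that $|h[S]|\ge(1-\eps)p^b$ for every subtree $S$ of depth $b$.
\end{lem}
\begin{proof}
Let $N=p^b$ and choose $h$ uniformly at random. Reveal its values on a fixed subtree one at a time. Whatever the earlier values were, the next one repeats an earlier one with probability at most $N/M$. The probability of at least $\eps N$ repetitions is thus at most $2^N(N/M)^{\eps N}\le(2K)^{-N}$. There are at most $K^N$ subtrees, so some $h$ works for all of them.
\end{proof}

\subsection{Growing and Shrinking Blocks}

\begin{proof}[Proof of Theorem \ref{dimension}]
Choose an integer $a$ with $p^a\ge(4K)^2$ and let $b_j=a(j+1)$. Lemma \ref{lossless} with $\eps=1/2$ supplies maps $h_j$ as in the Delay Lemma, with $N_j=p^{b_j}/2$. They can be found by exhaustive search, so \eqref{delayed labeling} defines a computable labeling of the infinite tree.

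Let $S$ be an infinite subtree, and form the sets $Q_j$ as in the proof of the Delay Lemma. Generate a path through $S$ by choosing each block uniformly among the $\lceil N_j\rceil$ selected ones. Let $\mu$ be the distribution of its label. Every cylinder of length $m_J$ has $\mu$-measure at most
\[
\prod_{j<J}N_j^{-1}=2^Jp^{-m_{J-1}}.
\]
If $m_J\le n<m_{J+1}$, then both $J$ and $n-m_{J-1}$ are $O(\sqrt n)$. So there is a constant $C$, independent of $S$, such that every cylinder of any length $n$ has measure at most $p^{-n+C\sqrt n}$.

Since $\mu$ is supported on $\Phi[S]$, the mass distribution principle shows that $\Phi[S]$ has Hausdorff dimension $1$. The same bound gives $|\Phi[S\res n]|\ge p^{n-C\sqrt n}$, and every finite subtree extends to an infinite one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large alphabet}]
Only the lower bound needs proof. Define $\gamma>0$ by $(4K)^{2\gamma}=t/p$. Let $c_i=(i+i_0)^2$ and $\eps_i=1/(\gamma c_i)$, where the integer $i_0$ is so large that $\sum_{i\ge0}\eps_i\le1/2$ and $p^{c_{i+1}-c_i}\le(t/p)^{c_i/2}$ for all $i\ge 0$. Then
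\[
(4K)^{1/\eps_i}p^{c_{i+1}}\le t^{c_i}.
\]
Hence Lemma \ref{lossless} applies with $\eps=\eps_i$, $M=t^{c_i}$, and any $b\le c_{i+1}$.

Given $n>c_0$, write $n=c_0+\dots+c_{J-1}+c'$ with $1\le c'\le c_J$. The Delay Lemma, with the block lengths $c',c_{J-1},\dots,c_0$ in that order, gives
\[
F(n)\ge p^{n-c_0}\prod_{i<J}(1-\eps_i)\ge\tfrac12\,p^{n-c_0}.\qedhere
\]
\end{proof}

\section{Finding Subtrees with Few Labels}\label{upper section}

As in \cite{DGJM}, we build subtrees in stages, treating together the nodes which have the same label. Our main result in this direction is a linear recurrence.

\begin{thm}\label{recurrence}
For all $m\ge0$ and $b\ge1$,
\[
F(m+b)\le\frac{t^b}{k}F(m)+p^m .
\]
\end{thm}

\begin{cor}\label{upper bounds}
\begin{enumerate}
\item[(a)] If $t=p$ and $k\ge2$, then $n-\log_pF(n)\ge\sqrt{2n\log_pk}-O(\log n)$.
\item[(b)] If $t<p$, then $F(n)=O(t^n/n^\alpha)$, with $\alpha$ as in Theorem \ref{main general}.
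\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{recurrence} says that $D(m')\le D(m)/k+p^m/t^{m'}$ whenever $m<m'$. In both parts let $m_0=0$.

(a) Let $m_j=m_{j-1}+\lceil j\log_pk\rceil$. Then $D(m_j)\le D(m_{j-1})/k+k^{-j}$, so $D(m_j)\le(j+1)k^{-j}$. The largest $j$ with $m_j\le n$ is $\sqrt{2n/\log_pk}+O(1)$, and $D(n)\le D(m_j)$ for this $j$.

(b) Let $\rho=\log_tp>1$ and $m_j=\lceil\rho m_{j-1}+j\log_t(2k)\rceil$. Then $D(m_j)\le D(m_{j-1})/k+(2k)^{-j}$, so $D(m_j)\le2k^{-j}$. Also
\[
m_j\rho^{-j}\le C:=\sum_{i\ge1}\bigl(1+i\log_t(2k)\bigr)\rho^{-i}<\infty .
\]
For $n\ge C$, taking $j=\lfloor\log_\rho(n/C)\rfloor$ gives $D(n)\le2k^{-j}=O(n^{-\alpha})$, since $\alpha=\log_\rho k$.
\end{proof}

The recurrence gives nothing when $k=1$. For $t=p$, a loss of order $\sqrt n$ occurs nonetheless.

\begin{thm}\label{dense}
If $t=p$, then $F(n)\le p^{\,n-\Omega(\sqrt n)}$, whatever the value of $k$.
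\end{thm}

\subsection{Simultaneously Big Sets}

We use the following standard consequence of Dold's theorem.

\begin{thm*}[{\cite{BSS,Dold}; see \cite[Chapter 6]{Mat}}]
Let $r$ be prime, let $R\ge1$, and let $E$ be the join of $R(r-1)+1$ copies of the discrete space $\mathbb Z_r$. Let $\mathbb Z_r$ act on $E$ by translation in each copy, and on $(\mathbb R^R)^r$ by cyclically permuting the $r$ factors. Every continuous equivariant map $E\to(\mathbb R^R)^r$ takes a value whose $r$ components are equal.
\end{thm*}

For $r=2$, the next lemma is a form of Suksompong's theorem on agreeable sets \cite{Suk}, which Goldberg et al.\ \cite{GHIMS} derived from consensus halving. We follow that derivation, and pass from prime to composite $r$ as in Alon's necklace theorem \cite{Alon}.

\begin{lem}\label{necklace}
Let $h_1,\dots,h_R$ be maps from $[q]^b$ to a finite set $Y$. Call $A\subseteq Y$ \emph{$a$-rich} if $h_j^{-1}[A]$ is $a$-big for every $j$. If $r,a\ge1$ and $X\subseteq Y$ is $(r(a-1)+1)$-rich, then there is an $a$-rich $A\subseteq X$ with
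\[
|A|-R\le\frac{|X|-R}{r}.
\]
\end{lem}
\begin{proof}
The case $r=1$ is trivial. If the lemma holds for $r_1$ and $r_2$, then it holds for $r_1r_2$: apply it first with the parameters $r_1$ and $r_2(a-1)+1$, and then with $r_2$ and $a$. So assume that $r$ is prime.

Identify $X$ with $[M]$ and let $N=R(r-1)$. A point of $E$ consists of weights $\lambda_0,\dots,\lambda_N\ge0$ summing to $1$, together with a color in $\mathbb Z_r$ for each nonzero weight. Cut the real interval $[0,M]$ into consecutive pieces of lengths $M\lambda_0,\dots,M\lambda_N$, and color them accordingly. For $c\in\mathbb Z_r$ and $\tau\in X$, let $v_c(\tau)$ be the length of the part of $[\tau,\tau+1]$ with color $c$. Define
\[
u_{c,j}=\max\Bigl\{\min_{\tau\in A}v_c(\tau)\;\Bigm|\;A\subseteq X\text{ and }h_j^{-1}[A]\text{ is $a$-big}\Bigr\}.
\]
The maximum is over a nonempty finite family of nonempty sets. So $(u_{c,j})_{c,j}$ is a continuous equivariant map $E\to(\mathbb R^R)^r$. Fix a point of $E$ at which, for each $j$, the value $u_{c,j}$ does not depend on $c$.

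Let $A_c=\{\tau\mid v_c(\tau)>0\}$. Then $u_{c,j}>0$ if and only if $h_j^{-1}[A_c]$ is $a$-big. The sets $A_c$ cover $X$, so for each $j$ Lemma \ref{basic}(c) shows that $u_{c,j}>0$ for some $c$, and hence for all $c$. Thus every $A_c$ is $a$-rich.

There are only $N$ cuts, so $\sum_c|A_c|\le M+N$. Some $A_c$ therefore has size at most $(M+R(r-1))/r=R+(M-R)/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recurrence}]
Let $\Phi$ be a labeling of depth $m+b$. Choose a subtree $S$ of depth $m$ with $|\Phi[S]|\le F(m)$. For $x\in S$, let $h_x\colon[q]^b\to[t]^b$ send $y$ to the last $b$ symbols of $\Phi(xy)$.

Fix $\sigma\in\Phi[S]$, and let $R_\sigma$ be the number of $x\in S$ with label $\sigma$. Since $k(p-1)+1\le q$, Lemma \ref{necklace} applies to the corresponding $R_\sigma$ maps $h_x$, with $X=[t]^b$, $r=k$, and $a=p$. It gives a set $A_\sigma$ of size at most $t^b/k+R_\sigma$ and, for each such $x$, a subtree $S_x\subseteq h_x^{-1}[A_\sigma]$. The subtree $\bigcup_{x\in S}xS_x$ has at most
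\[
\sum_{\sigma\in\Phi[S]}\Bigl(\frac{t^b}{k}+R_\sigma\Bigr)\le\frac{t^b}{k}F(m)+p^m
\]
labels.
\end{proof}

\subsection{Concentrating the Labels}

To prove Theorem \ref{dense}, we make the distribution of labels a little more uneven at each stage. The first lemma is a biasing argument in the style of Santha \& Vazirani \cite{SV}. In this subsection let
\[
c=q^{-2},\qquad\varphi(x)=x+cx(1-x),\qquad\delta=c/8,\qquad\lambda=1-\delta^2/2 .
\]

\begin{lem}\label{bias}
If $B\subseteq[q]^b$ has density $x$, then some subtree $S$ of depth $b$ satisfies $|S\cap B|\ge\varphi(x)p^b$.
\end{lem}
\begin{proof}
We use induction on $b$. If $b=0$, then $x\in\{0,1\}$ and $\varphi(x)=x$. Otherwise let $x_1\ge\dots\ge x_q$ be the densities of $B$ above the children of the root. Their mean is $x$. Let $\Delta=x_1-x_q$ and $y_i=\varphi(x_i)$.

The variance of the $x_i$ is at most $\Delta^2/4\le\Delta/4$, so the mean of the $y_i$ is at least $\varphi(x)-c\Delta/4$. Since $\varphi'\ge1/2$ on $[0,1]$, the $y_i$ are nonincreasing and
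\[
\frac1p\sum_{i\le p}y_i-\frac1q\sum_{i\le q}y_i=\frac1{pq}\sum_{i\le p<l}(y_i-y_l)\ge\frac{y_1-y_q}{q^2}\ge\frac{c\Delta}{2}.
\]
Hence the mean of $y_1,\dots,y_p$ is at least $\varphi(x)$. Keep those $p$ children and apply the induction hypothesis above each.
\end{proof}

\begin{lem}\label{square roots}
Let $M=p^b$ and $h_1,\dots,h_R\colon[q]^b\to[M]$. There are subtrees $S_1,\dots,S_R$ of depth $b$ such that the numbers $n_\tau=|\{(j,y)\mid y\in S_j,\ h_j(y)=\tau\}|$ satisfy
\[
\sum_{\tau\in[M]}\sqrt{n_\tau}\le\lambda M\sqrt R+R\sqrt M .
\]
\end{lem}
\begin{proof}
Let $\mu_j$ be the image under $h_j$ of the uniform distribution on $[q]^b$. Let $L$ be the set of $\tau$ with $\mu_j(\tau)>1/2$ for some $j$, so that $|L|\le\min\{R,M\}\le\sqrt{RM}$. Let $Z_0$ be a uniformly random subset of $[M]$, and let $Z=Z_0\cup L$.

We claim that $\E\,\varphi(\mu_j(Z))\ge1/2+\delta$ for each $j$. If $\mu_j$ has an atom of mass greater than $1/2$, then already $\E\,\mu_j(Z)\ge3/4$. Otherwise $\mu_j(Z_0)$ has mean $1/2$ and variance $\frac14\sum_\tau\mu_j(\tau)^2\le1/8$, and so $\E\,\varphi(\mu_j(Z_0))\ge1/2+c/8$. As $\varphi$ is increasing, the claim follows.

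For each $Z$, choose $S_j$ by applying Lemma \ref{bias} to $h_j^{-1}[Z]$. Note that $\sum_\tau n_\tau=RM$. Put $z=|Z|/M$ and $w=\sum_{\tau\in Z}n_\tau/(RM)$. Then $\E(2z-1)=|L|/M$ and $\E(2w-1)\ge2\delta$. Let $a_\tau=1+\delta$ for $\tau\in Z$ and $a_\tau=1-\delta$ otherwise. By the inequality of arithmetic and geometric means,
\[
\sum_\tau\sqrt{n_\tau}\le\frac{\sqrt R}{2}\sum_\tau\Bigl(a_\tau+\frac{n_\tau}{Ra_\tau}\Bigr)
=\frac{M\sqrt R}{2}\Bigl(1+\delta(2z-1)+\frac{1-\delta(2w-1)}{1-\delta^2}\Bigr).
\]
Since $(1-2\delta^2)/(1-\delta^2)\le1-\delta^2$, the expectation of the right side is at most $\lambda M\sqrt R+\delta|L|\sqrt R/2\le\lambda M\sqrt R+R\sqrt M$. Some choice of $Z$ therefore works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $G(n)=\max_\Phi\min_S\sum_\sigma\sqrt{R_\sigma}$, where $\Phi$ and $S$ have depth $n$ and $R_\sigma$ is the number of leaves of $S$ with label $\sigma$. Then $F(n)\le G(n)$ and $G(0)=1$.

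Given a labeling of depth $m+b$, choose a subtree of depth $m$ with $\sum_\sigma\sqrt{R_\sigma}\le G(m)$. Extend it as in the proof of Theorem \ref{recurrence}, applying Lemma \ref{square roots} for each label $\sigma$ in place of Lemma \ref{necklace}. Summing over $\sigma$ gives
\[
G(m+b)\le\lambda p^bG(m)+p^{m+b/2}.
\]
So $g(n)=G(n)/p^n$ satisfies $g(m+b)\le\lambda g(m)+p^{-b/2}$.

Let $m_0=0$ and $m_j=m_{j-1}+\lceil2j\log_p(1/\lambda)\rceil$. By induction $g(m_j)\le(j+1)\lambda^j$. The largest $j$ with $m_j\le n$ is $\Theta(\sqrt n)$, and $D(n)\le D(m_j)\le g(m_j)$ for this $j$.
\end{proof}

\section{Quantifying the Loss per Block}\label{entropy section}

Throughout this section $t=p$, and both $\log$ and the Shannon entropy $H$ are taken to base $p$.

\begin{thm}\label{sharp lower}
If $t=p$, then $n-\log F(n)\le\bigl(\sqrt{2\log K}+o(1)\bigr)\sqrt n$.
\end{thm}

The proof of the Delay Lemma follows only one history for each label. We now follow all of them and hash the whole path so far. When labels are lost, the surviving labels are carried by more nodes, and those nodes can be spread over a longer next block.

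\begin{definition}[forest]
For $1\le b\le m$, an \emph{$(m,b)$-forest} is a set $\bigcup_{x\in U}xS_x$, where $U\subseteq[q]^{m-b}$ is nonempty and each $S_x$ is a subtree of depth $b$.
\end{definition}

\begin{lem}\label{entropy hash}
For each $\eps>0$ there is $s\ge0$ with the following property. Suppose $1\le b\le m$, $c\ge1$, and $3q^m\le p^{\eps p^b}$. Then there is $h\colon[q]^m\to[p]^c$ such that, for every $(m,b)$-forest $X$ and for $x$ uniformly distributed on $X$,
\[
H(h(x))\ge\min\{c,\ \log|X|-s\}-\log K-2\eps .
\]
\end{lem}
\begin{proof}
Let $z_0=p^{-\eps/2}$, and take $s\ge0$ so large that $(1-z_0)^{p^{-s}}\ge p^{-\eps/2}$. Let $M=p^c$ and choose $h$ uniformly at random. Fix a forest $X$ of size $R$, and let $\Lambda=\max\{1,Mp^s/R\}$. The required lower bound is then
\[
\eta=c-\log\Lambda-\log K-2\eps .
\]

Sequences in $[M]^R$ have at most $\binom{R+M}{R}$ different empirical distributions. At most $p^{RH(\nu)}$ sequences have a given empirical distribution $\nu$, because each of them has probability $p^{-RH(\nu)}$ under the product measure $\nu^R$. Hence $h$ fails for $X$ with probability at most $\binom{R+M}{R}p^{R(\eta-c)}$.

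To bound the binomial coefficient, let $z=z_0/\Lambda$. Bernoulli's inequality gives $(1-z)^\Lambda\ge1-z_0$. Since $M\le\Lambda Rp^{-s}$, it follows that $(1-z)^M\ge p^{-\eps R/2}$. Therefore
\[
\binom{R+M}{R}\le z^{-R}(1-z)^{-M}\le\Lambda^Rp^{\eps R},
\]
and the probability of failure for $X$ is at most $K^{-R}p^{-\eps R}$.

By Lemma \ref{basic}(a), there are at most $q^{mi}K^R$ forests of size $R=ip^b$. The total probability of failure is thus at most $\sum_{i\ge1}(q^mp^{-\eps p^b})^i\le\sum_{i\ge1}3^{-i}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp lower}]
Fix $\eps>0$, let $s$ be as in Lemma \ref{entropy hash}, and let $a=\log K+2\eps$.

\paragraph{Step 1: Defining the labeling.}
Let $b_j=B+\lceil aj\rceil$ and $m_j=b_0+\dots+b_j$. Since $m_j\le(1+b_j/a)b_j$, we may choose the positive integer $B$ so large that $3q^{m_j}\le p^{\eps p^{b_j}}$ for all $j\ge0$. Let $h_j\colon[q]^{m_j}\to[p]^{b_{j+1}}$ be given by Lemma \ref{entropy hash} for $(m_j,b_j)$-forests. Define a labeling by
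\[
\Phi(x\res m_0)=0^B,\qquad\Phi(x\res m_{j+1})=\Phi(x\res m_j)\,h_j(x\res m_j).
\]

\paragraph{Step 2: Tracking the number of nodes per label.}
Let $J\ge1$, let $S$ be a subtree of depth $m_J$, and let $x$ be uniformly distributed on $S$. For $j\le J$ define the random variables
\[
Y_j=\Phi(x\res m_j),\qquad X_j=\{y\in S\res m_j\mid\Phi(y)=Y_j\},\qquad r_j=\log|X_j| .
\]
The label of a string of length $m_j$ does not depend on its last $b_j$ symbols. So $X_j$ is an $(m_j,b_j)$-forest, and $r_j\ge b_j$. Also $r_0=B$.

Let $j<J$ and condition on $Y_j$. This fixes $X_j$ and makes $x\res m_j$ uniform on $X_j$. Let $\nu$ be the conditional distribution of $\tau=h_j(x\res m_j)$. The set $X_{j+1}$ consists of all extensions in $S\res m_{j+1}$ of those $y\in X_j$ with $h_j(y)=\tau$, so $|X_{j+1}|=p^{b_{j+1}}|X_j|\,\nu(\tau)$. By the choice of $h_j$,
\[
\E[r_{j+1}\mid Y_j]=b_{j+1}+r_j-H(\nu)\le\max\{r_j,\ b_{j+1}+s\}+a .
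\]
Put $V_j=r_j-B-aj$ and $u=a+s+1$. We have shown that
\begin{equation}\label{drift}
V_0=0,\qquad V_j\ge0,\qquad\E[V_{j+1}\mid Y_j]\le\max\{V_j,u\}.
\end{equation}

\paragraph{Step 3: Counting the labels.}
Let $w=2u\sqrt J$ and $\psi(v)=\max\{0,1-v/w\}$. On $[0,\infty)$ the function $\psi$ is convex and nonincreasing, with values in $[0,1]$. Jensen's inequality and \eqref{drift} give
\[
\E[\psi(V_{j+1})\mid Y_j]\ge\min\{\psi(V_j),\psi(u)\}\ge\psi(u)\,\psi(V_j).
\]
Since $1-y/2\ge2^{-y}$ for $0\le y\le1$, it follows that
\[
\Pr[V_J<w]\ge\E\,\psi(V_J)\ge\Bigl(1-\frac1{2\sqrt J}\Bigr)^{J}\ge2^{-\sqrt J}.
\]
A label for which $V_J<w$ is carried by fewer than $p^{B+aJ+w}$ of the $p^{m_J}$ leaves of $S$. As $S$ was arbitrary,
\[
D(m_J)\ge2^{-\sqrt J}p^{-B-aJ-w}.
\]

Given $n\ge1$, let $J=\lceil\sqrt{2n/a}\,\rceil$. Then $m_J\ge aJ^2/2\ge n$, so $D(n)\ge D(m_J)$ and
\[
n-\log F(n)\le\sqrt{2an}+O_\eps(n^{1/4}).
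\]
As $\eps>0$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main binary}]
Apply Corollary \ref{upper bounds}(a) and Theorem \ref{sharp lower} with $p=t=k=2$ and $q=K=3$.
\end{proof}

\section{Small Alphabets}\label{small section}

It remains to match Corollary \ref{upper bounds}(b).

\begin{thm}\label{small alphabet}
If $t<p$, then $F(n)=\Omega(t^n/n^\alpha)$, with $\alpha$ as in Theorem \ref{main general}.
\end{thm}

For the exponent to be exact, each hash function must send every subtree onto nearly a $1/k$ fraction of its codomain. We first achieve this with a large depth. The construction is the known one for formulas of threshold gates \cite{HM,CDI}, in the form described by Kozachinskiy \& Podolskii \cite[Section 1]{KP}. We include the proof.

\begin{lem}\label{gadget}
Let $\ell\ge1$ and $d=(2k+2)\ell$. There is $g\colon[q]^d\to[\ell]$ such that $|g[S]|\ge\ell/k$ for every subtree $S$ of depth $d$.
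\end{lem}
\begin{proof}
Let $\theta=1-1/(2k+2)$. We prove the following by induction on $n$. Suppose $\mathcal A$ is a family of at most $\theta^{-n}$ subsets of $[\ell]$, no $k$ or fewer of which cover $[\ell]$. Then there is $g\colon[q]^n\to[\ell]$ such that $g[S]\not\subseteq A$ for all $A\in\mathcal A$ and all subtrees $S$ of depth $n$.

If $|\mathcal A|\le k$, as is the case when $n=0$, let $g$ be constant with value outside $\bigcup\mathcal A$. Otherwise partition $\mathcal A$ into families $\mathcal A_0,\dots,\mathcal A_k$, each of size at least $\lfloor|\mathcal A|/(k+1)\rfloor\ge|\mathcal A|/(2k+2)$. The induction hypothesis gives a map $g_i$ on $[q]^{n-1}$ for each family $\mathcal A\setminus\mathcal A_i$. For $l\in[q]$ set
\[
g(ly)=g_{\lfloor l/(p-1)\rfloor}(y).
\]
Let $A\in\mathcal A_i$. Any subtree $S$ uses $p$ children $l$ of the root, and one of them has $\lfloor l/(p-1)\rfloor\ne i$. Above that child, $g$ takes a value on $S$ outside $A$. This completes the induction.

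Finally, $\theta^{-d}\ge e^\ell\ge2^\ell$, so we may take $n=d$ and $\mathcal A=\{A\subseteq[\ell]\mid|A|<\ell/k\}$.
\end{proof}

Placing independent random copies of $g$ in the last $d$ levels gives nearly the same fraction with a much larger codomain.

\begin{lem}\label{disperser}
Let $\ell\ge1$, $d=(2k+2)\ell$, and $\eps=\sqrt{\ln(2K)/\ell}$. If $1\le M\le p^{b-d}$, then there is $h\colon[q]^b\to[M]$ such that $|h[S]|\ge(1/k-\eps)M$ for every subtree $S$ of depth $b$.
\end{lem}
\begin{proof}
Let $g$ be as in Lemma \ref{gadget} and let $N=p^{b-d}$. For $x\in[q]^{b-d}$, choose maps $\pi_x\colon[\ell]\to[M]$ independently and uniformly at random. Set $h(xy)=\pi_x(g(y))$.

Let $A\subseteq[M]$ have size less than $(1/k-\eps)M$. Call $x$ \emph{$A$-heavy} if $|\pi_x^{-1}[A]|\ge\ell/k$. By Hoeffding's inequality, this has probability at most $e^{-2\eps^2\ell}=(2K)^{-2}$, independently for different $x$.

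If $h[S]\subseteq A$, then by the choice of $g$ all $N$ members of the subtree $S\res(b-d)$ are $A$-heavy. A union bound over $A$ and over the subtrees of depth $b-d$ shows that $h$ fails with probability at most $2^MK^N(2K)^{-2N}<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small alphabet}]
Let $\rho=\log_tp>1$ and $\ell_j=(j+j_0)^4$. Let $d_j$ and $\eps_j$ correspond to $\ell_j$ as in Lemma \ref{disperser}, and take the integer $j_0$ so large that $\sum_{j\ge0}k\eps_j\le1/2$. Choose an integer $b_0\ge1+\sum_{j\ge0}(d_j+1)\rho^{-j}$, and let
\[
b_{j+1}=\lfloor\rho(b_j-d_j)\rfloor .
\]
Then $b_{j+1}\rho^{-j-1}\ge b_j\rho^{-j}-(d_j+1)\rho^{-j}$, so $b_j\ge\rho^j$ for all $j$. Moreover $t^{b_{j+1}}\le p^{b_j-d_j}$.

Lemma \ref{disperser} thus supplies maps for the Delay Lemma with $N_j=(1/k-\eps_j)t^{b_{j+1}}$, and
\[
D(b_0+\dots+b_J)\ge t^{-b_0}\prod_{j<J}\Bigl(\frac1k-\eps_j\Bigr)\ge\frac12\,t^{-b_0}k^{-J}.
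\]
Given $n\ge1$, take $J=\lceil\log_\rho n\rceil$. Then $b_J\ge n$, so $D(n)\ge\frac12t^{-b_0}k^{-J}=\Omega(n^{-\alpha})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main general}]
The case $t>p$ is Theorem \ref{large alphabet}. The case $t=p$ follows from Theorems \ref{dimension} and \ref{dense}. The case $t<p$ follows from Corollary \ref{upper bounds}(b) and Theorem \ref{small alphabet}.
\end{proof}

\section{Open Questions}

The two coefficients in Theorem \ref{main binary} correspond to losses of $1$ bit and $\log_2 3$ bits per block.

\begin{question}
Does $(n-\log_2f(n))/\sqrt n$ converge? If so, where in $[\sqrt2,\sqrt{2\log_23}\,]$ is its limit?
\end{question}

The labeling in Theorem \ref{dimension} is found by exhaustive search.

\begin{question}
Is there a polynomial-time computable $\{0,1\}$-labeling of the ternary tree under which every binary subtree of depth $n$ has at least $2^{n-O(\sqrt n)}$ labels?
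\end{question}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, \emph{Splitting necklaces}, Adv. Math. \textbf{63} (1987), 247--253.

\bibitem{BSS} I. B\'ar\'any, S. B. Shlosman, and A. Sz\H{u}cs, \emph{On a topological generalization of a theorem of Tverberg}, J. London Math. Soc. (2) \textbf{23} (1981), 158--164.

\bibitem{CDI} G. Cohen, I. B. Damg{\aa}rd, Y. Ishai, J. K\"olker, P. B. Miltersen, R. Raz, and R. D. Rothblum, \emph{Efficient multiparty protocols via log-depth threshold formulae}, CRYPTO 2013.

\bibitem{Dold} A. Dold, \emph{Simple proofs of some Borsuk--Ulam results}, Contemp. Math. \textbf{19} (1983), 65--69.

\bibitem{DMOZ} D. Doron, D. Moshkovitz, J. Oh, and D. Zuckerman, \emph{Almost Chor--Goldreich sources and adversarial random walks}, STOC 2023.

\bibitem{DGJM} R. G. Downey, N. Greenberg, C. G. Jockusch, Jr., and K. G. Milans, \emph{Binary subtrees with few labeled paths}, Combinatorica \textbf{31} (2011), 285--303.

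\bibitem{GHIMS} P. W. Goldberg, A. Hollender, A. Igarashi, P. Manurangsi, and W. Suksompong, \emph{Consensus halving for sets of items}, arXiv:2007.06754.

\bibitem{GLZ} J. Goodman, X. Li, and D. Zuckerman, \emph{Improved condensers for Chor--Goldreich sources}, FOCS 2024, arXiv:2410.08142.

\bibitem{GM} N. Greenberg and J. S. Miller, \emph{Diagonally non-recursive functions and effective Hausdorff dimension}, Bull. London Math. Soc. \textbf{43} (2011), 636--654.

\bibitem{HM} M. Hirt and U. Maurer, \emph{Player simulation and general adversary structures in perfect multiparty computation}, J. Cryptology \textbf{13} (2000), 31--60.

\bibitem{J} H. R. Jananthan, \emph{Complexity and avoidance}, Ph.D. thesis, Vanderbilt University, 2021.

\bibitem{KM} M. Khan and J. S. Miller, \emph{Forcing with bushy trees}, Bull. Symb. Log. \textbf{23} (2017), 160--180.

\bibitem{KP} A. Kozachinskiy and V. Podolskii, \emph{Multiparty Karchmer--Wigderson games and threshold circuits}, arXiv:2002.07444.

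\bibitem{Mat} J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam theorem}, Springer, 2003.

\bibitem{SV} M. Santha and U. V. Vazirani, \emph{Generating quasi-random sequences from semi-random sources}, J. Comput. System Sci. \textbf{33} (1986), 75--87.

\bibitem{Suk} W. Suksompong, \emph{Assigning a small agreeable set of indivisible items to multiple players}, IJCAI 2016, arXiv:1606.08077.

\end{thebibliography}

\end{document}
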